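\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{MainCorollary}[MainTheorem]{Corollary}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rh}{\mathrm{h}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\pol}{\operatorname{pol}}
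\newcommand{\ini}{\operatorname{in}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title[Stability of logarithmic tangent sheaves]{Stability of logarithmic
tangent sheaves.\\ Non-isolated singularities and linear determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Tjurina number criterion of Faenzi and Marchesi for stability
of logarithmic tangent sheaves from isolated to non-isolated singularities,
with an optimal constant. We then decide when a general linear determinantal,
Pfaffian or symmetric determinantal hypersurface has a stable logarithmic
tangent sheaf, in every ambient dimension and every characteristic (other
than two in the symmetric case). We also find the exact codimension up to
which all linear sections of the generic determinant and of the generic
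Pfaffian have this property.
\end{abstract}

\maketitle

\section*{Introduction}

Let $D=\VV(F)\subset\PP^N$, with $N\ge2$, be a hypersurface of degree
$d\ge2$ over an algebraically closed field $\kk$ of characteristic $p\ge0$.
Its logarithmic tangent sheaf $\cT_D$ is the sheaf of relations among the
partial derivatives of $F$:
\[
0\to\cT_D\to(N+1).\cO_{\PP^N}\xrightarrow{\nabla(F)}\cO_{\PP^N}(d-1).
\]
Write $\sing(D)$ for the scheme cut out by these derivatives and $s$ for its
dimension. When $s\le N-2$, the sheaf $\cT_D$ has rank $N$ and degree $1-d$.
One would like to know when it is slope-stable, since it then gives a point
of a moduli space of sheaves.

Stability was established by Dolgachev and Kapranov for generic arrangements
of at least $N+2$ hyperplanes \cite{DK}, and by Dimca for surfaces with
isolated singularities and small Tjurina number \cite{Dim1,Dim2}. Our
starting point is the paper \cite{FM} of Faenzi and Marchesi. Put:
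\[
q_r=\left\lfloor\frac{(d-1)r}{N}\right\rfloor .
\]
They show that $\cT_D$ is slope-stable in each of the following situations:
\begin{itemize}
\item $s=0$ and $\deg(\sing(D))<(d-1-q_1)(d-1)^{N-1}$, see
\cite[Theorem 3]{FM};
\item $s\le N-2$ and $\rH^0(\cT_D(q_{s+1}))=0$, see \cite[Corollary 2]{FM};
\item $p=0$ and $F$ is the determinant of the generic, or of the generic
symmetric, matrix, see \cite[Theorems 4 and 5]{FM}.
\end{itemize}
Here we strengthen all three statements.

\medskip

In \S\ref{sec:general} we remove the assumption that the singularities are
isolated. Take $N-1$ general linear combinations of the partial derivatives,
and let $\Gamma$ be the schematic closure of their zero scheme in
$\PP^N\setminus\sing(D)$. This is the polar curve of $D$; it may be empty.
Set:
\[
\tau(D)=\deg(\Gamma\cap\sing(D))+(d-1)\big((d-1)^{N-1}-\deg(\Gamma)\big).
\]
If $s=0$, then $\Gamma$ is a complete intersection containing $\sing(D)$, so
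$\tau(D)=\deg(\sing(D))$. Thus \cite[Theorem 3]{FM} is precisely the case
$s=0$ of our first result.

\begin{MainTheorem}\label{A}
Assume $0\le s\le N-2$. Then $\cT_D$ is slope-stable provided that:
\[
\tau(D)<(d-1)^N-q_r^{\,r}\,(d-1)^{N-r},\qquad\text{for all }1\le r\le s+1 .
\]
\end{MainTheorem}

There is a simpler version involving the polar degree $\pol(D)$, namely the
degree of the rational map $\nabla(F):\PP^N\dashrightarrow\PP^N$, taken to
be zero if the map is not dominant. Over the complex numbers, $\pol(D)$ is up
to sign the Euler characteristic of the complement of $D$ and of a general
hyperplane \cite{DP}, so the next criterion is topological.

\begin{MainCorollary}\label{B}
Fix $0\le\sigma\le N-2$ and put:
\[
\kappa=\max\left\{\frac1N,\ \Big(\frac{\sigma+1}{N}\Big)^{\sigma+1}\right\}.
\]
If $s\le\sigma$ and $\pol(D)>\kappa\,(d-1)^N$, then $\cT_D$ is slope-stable.
For $p=0$ and every $N$ and $\sigma$, the constant $\kappa$ cannot be lowered.
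\end{MainCorollary}

One always has $\kappa\le1/2$. So in characteristic zero every reduced
hypersurface whose polar degree exceeds half that of a smooth one has a
slope-stable logarithmic tangent sheaf.

In the second criterion of \cite{FM}, the vanishing can be relaxed to a
quadratic bound. This bound is sharp, see Remark \ref{rmk:C}.

\begin{MainTheorem}\label{C}
Assume $0\le s\le N-2$. Then $\cT_D$ is slope-stable provided that:
\[
\rh^0(\cT_D(q_r))<\binom{r+1}2,\qquad\text{for all }1\le r\le s+1 .
\]
\end{MainTheorem}

The rest of the paper is about determinants. Let $V_1$ be the space of
symmetric $n\times n$ matrices, $V_2$ that of all $n\times n$ matrices, and
$V_4$ that of alternating $2n\times2n$ matrices, so that:
\[
\dim(V_a)=n+a\binom n2 .
\]
A \emph{linear matrix of type $a$} on $\PP^N$ is a matrix
$M=x_0A_0+\cdots+x_NA_N$ with $A_i\in V_a$. Its determinant, or its Pfaffian
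if $a=4$, is a form $F_M$ of degree $n$. The cases treated in \cite{FM} are
$a\in\{1,2\}$, $N=\dim(V_a)-1$, $p=0$. We obtain the complete answer.

\begin{MainTheorem}\label{D}
Let $n\ge3$, $N\ge2$ and $a\in\{1,2,4\}$, with $p\ne2$ if $a=1$. Let
$D=\VV(F_M)$, where $M$ is a general linear matrix of type $a$ on $\PP^N$.
Then $\cT_D$ is slope-stable, except precisely in the following cases:
\begin{enumerate}[label=\roman*)]
\item $N\ge\dim(V_a)$, so that $D$ is a cone;
\item $p$ divides $n$ and $N<n$.
\end{enumerate}
\end{MainTheorem}

Symmetric matrices in characteristic two are excluded here as in \cite{FM}:
there the derivatives with respect to the off-diagonal entries vanish.

When $N$ is large, no generality assumption is needed.

\begin{MainTheorem}\label{E}
Let $n\ge2$ and let $p$ be arbitrary. The sheaf $\cT_D$ is slope-stable when
$D$ is:
\begin{enumerate}[label=\roman*)]
\item any linear section of codimension at most $n-2$ of the generic
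$n\times n$ determinant;
\item any linear section of codimension at most $2n-4$ of the generic
$2n\times2n$ Pfaffian.
\end{enumerate}
Both statements become false if the codimension is raised by one.
\end{MainTheorem}

We do not determine the corresponding threshold for symmetric matrices.

The proofs for determinants in \cite{FM} go through homogeneous bundles on
$\PP^2$ and $\PP^1\times\PP^1$, which is where characteristic zero is used.
We rely instead on the initial monomials of the partial derivatives. The
tool, given in \S\ref{sec:initial}, is an adaptation of Brenner's criterion
for syzygies of monomials \cite{Bre}. For $N<n$ we also use monomials found
by Costa, Macias Marques and Mir\'o-Roig \cite{CMM}. The method ignores
coefficients, so it applies to the permanent and the hafnian as well, see
Proposition \ref{prop:matchings}.

\bigskip

\noindent\textbf{Notation.}
We put $R=\kk[x_0,\ldots,x_N]$ and $e=d-1$. In \S\ref{sec:sym} and
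\S\ref{sec:det} we have $d=n$, hence $e=n-1$. As in \cite{FM}, $m.\cE$ stands
for $\cE^{\oplus m}$. The degree of a sheaf on a projective space is its
first Chern class. We shall often use the function:
\[
\varphi_a(c)=c+a\,\frac{c(c+1)}2 .
\]
Note that $\dim(V_a)=\varphi_a(n-1)+1$.

\section{Stability for singularities of any dimension}\label{sec:general}

After some preliminaries in \S\ref{sub:prelim}, we prove Theorem \ref{A} and
Corollary \ref{B} in \S\ref{sub:polar}, and Theorem \ref{C} in
\S\ref{sub:hilb}.

\subsection{Subsheaves of syzygy sheaves}\label{sub:prelim}

Let $\ff=(f_0,\ldots,f_N)$ be a tuple of forms of degree $e\ge1$. In this
subsection and in \S\ref{sec:initial}, the number of variables of $R$ need
not agree with the length of the tuple. Put $W=\kk^{N+1}$ and view $\ff$ both
as an element of $W^*\otimes R_e$ and as a map $W\otimes\cO\to\cO(e)$. Let
$\KK$ be the fraction field of $R$.

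\begin{Definition}
Given integers $r\ge1$ and $c\ge0$, we say that $\ff$ \emph{admits} $(r,c)$
if $\ker(\ff)$ has a subsheaf of rank $r$ and degree at least $-c$. The pair
$(r,c)$ is \emph{critical} if:
\[
r\le N,\qquad c<e,\qquad cN\le re .
\]
The tuple $\ff$ is \emph{stable} if it admits no critical pair.
\end{Definition}

A tuple admits $(N,e-1)$ exactly when its entries have a common factor. So
$\ff$ is stable if and only if its entries are coprime and $\ker(\ff)$ is
slope-stable.

\begin{Lemma}\label{lem:basic}
Put $j=N+1-r$.
\begin{enumerate}[label=\roman*)]
\item\label{pl} The tuple $\ff$ admits $(r,c)$ if and only if there is a
non-zero $\omega\in\wedge^jW^*\otimes R_c$, decomposable over $\KK$, with
$\ff\wedge\omega=0$.
\item\label{cl} The tuples admitting $(r,c)$ form a closed subset of
$W^*\otimes R_e$. It is preserved by $\GL(W)$ and by all linear substitutions
of the variables, invertible or not.
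\item\label{sub} If $\ff$ admits $(r,c)$ with $r\ge2$, then $(r-1,c)$ is
admitted by $\ff$, and by any tuple obtained by omitting one entry of $\ff$.
\item\label{kos} If $\nabla(F)$ admits $(r,c)$ with $c<e$, then $r\le s+1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Saturated subsheaves $\cK\subset W\otimes\cO$ of rank $r$ correspond to
rational maps to a Grassmannian, that is, to decomposable homogeneous vectors
$\omega\in\wedge^jW^*\otimes R$ with coprime coefficients, up to a scalar.
These coefficients have degree $-\deg(\cK)$, and $\cK\subset\ker(\ff)$ if and
only if $\ff\wedge\omega=0$. Saturating a subsheaf does not lower its degree,
and $\omega$ may be multiplied by any non-zero form. This gives \ref{pl}.

The classes $[\omega]$ vary in a projective variety, so the locus in \ref{cl}
is closed. It is clearly preserved by $\GL(W)$ and by invertible
substitutions, hence also by limits of the latter.

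For \ref{sub}, wedging $\omega$ with a general element of $W^*$ shows that
$\ff$ admits $(r-1,c)$. Next, let $W'\subset W$ be a hyperplane and put
$\cK'=\cK\cap(W'\otimes\cO)$. Since $\cK/\cK'$ embeds in $\cO$, the sheaf
$\cK'$ has rank $r-1$ or $r$, and $\deg(\cK')\ge\deg(\cK)$. If the rank is
$r$, we lower it as before.

Finally, the partial derivatives generate an ideal of grade $N-s$, so the
complex $(\wedge^\bullet W^*\otimes R,\ \nabla(F)\wedge-)$ is exact in
degrees $j<N-s$. For such $j$, the coefficients of $\omega$ lie in this
ideal, whence $c\ge e$. This proves \ref{kos}.
\end{proof}

Item \ref{kos} is the reduction on which \cite[Theorem 1]{FM} rests.

\subsection{Polar curves}\label{sub:polar}

For $r=1$ and $s=0$, the second inequality below is the lower bound of
du Plessis and Wall for the Tjurina number, \cite[Theorem 5.3]{dPW}. See
\cite{CHPSU} for related bounds in the isolated case.

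\begin{Proposition}\label{prop:polar}
Assume $s\le N-2$. If $\nabla(F)$ admits $(r,c)$, then:
\[
\pol(D)\le e^N-\tau(D)\le c^{\,r}e^{N-r}.
\]
\end{Proposition}

\begin{proof}
Put $\ff=\nabla(F)$, $Z=\sing(D)$ and $U=\PP^N\setminus Z$. Choose general
$w_1,\ldots,w_N\in W$ and set $h_i=\ff(w_i)$. As $\ff$ does not vanish on $U$,
the scheme $X_i=\VV(h_1,\ldots,h_i)\cap U$ is empty or a local complete
intersection of codimension $i$. Let $\gamma_i$ be the degree of its closure,
so $\gamma_0=1$ and $\gamma_N=\pol(D)$.

For $0\le i\le N-1$, choose a general linear space $\Lambda_i$ of dimension
$i+1$, and let $\Gamma_i$ be the schematic closure of $X_i\cap\Lambda_i$.
This is a possibly empty curve of degree $\gamma_i$ without embedded points,
and $\Gamma_{N-1}=\Gamma$. Put:
\[
\delta_i=e\gamma_i-\deg(\Gamma_i\cap Z),
\qquad\text{so that}\qquad \delta_{N-1}=e^N-\tau(D).
\]
The form $h_{i+1}$ cuts on $\Gamma_i$ a scheme of length $e\gamma_i$. This
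scheme contains $\Gamma_i\cap Z$, and its part in $U$ has length
$\gamma_{i+1}$. Therefore:
\begin{equation}\label{eq:easy}
\gamma_{i+1}\le\delta_i\le e\gamma_i .
\end{equation}
For $i=N-1$ we get the first inequality of the statement. We claim:
\begin{equation}\label{eq:claim}
\delta_i\le c\,\gamma_i,\qquad\text{for }N-r\le i\le N-1 .
\end{equation}
Together with \eqref{eq:easy}, this yields
$\delta_{N-1}\le c^r\gamma_{N-r}\le c^re^{N-r}$, as desired.

To prove \eqref{eq:claim}, note that $\ff$ admits $(N-i,c)$ by Lemma
\ref{lem:basic}. So there is a non-zero
$\omega\in\wedge^{i+1}W^*\otimes R_c$ with $\ff\wedge\omega=0$, which we fix
before making the general choices above. Consider:
\[
I=\{(x,v_1,\ldots,v_i)\in U\times W^i\mid \ff_x(v_1)=\cdots=\ff_x(v_i)=0\}.
\]
This is a vector bundle over $U$, so it is irreducible of dimension $N+iN$.
At a point $x\in U$ where $\omega_x\ne0$, we have
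$\omega_x=\ff_x\wedge\eta$ for an $i$-form $\eta$ which is non-zero on
$\ker(\ff_x)$. Hence the condition $\omega_x(v_1,\ldots,v_i,-)=0$ defines a
proper closed subset of $I$. Its fibre over the general point
$(w_1,\ldots,w_i)$ of $W^i$ has dimension at most $N-i-1$, so it meets
$\Lambda_i$ in a finite set. It follows that the tuple:
\[
\bg=\omega(w_1,\ldots,w_i,-)\in W^*\otimes R_c
\]
vanishes at only finitely many points of $\Gamma_i$.

Contracting $\ff\wedge\omega=0$ with $w_1,\ldots,w_i$ shows that
$\ff\wedge\bg=0$ on $\Gamma_i$. In the local ring of $\Gamma_i$ at a generic
point, both $\ff$ and $\bg$ have an invertible entry, so they differ by a
unit. Since $\Gamma_i$ has no embedded points, the two maps:
\[
\ff:W\otimes\cO_{\Gamma_i}\to\cO_{\Gamma_i}(e),\qquad
\bg:W\otimes\cO_{\Gamma_i}\to\cO_{\Gamma_i}(c)
\]
have the same kernel, hence isomorphic images. The cokernel of the first has
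length $\deg(\Gamma_i\cap Z)$ and that of the second has finite length. Thus:
\[
\chi(\cO_{\Gamma_i}(e))-\deg(\Gamma_i\cap Z)\le\chi(\cO_{\Gamma_i}(c)),
\]
which is \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $\cT_D$ is not slope-stable, then $\nabla(F)$ admits a critical pair
$(r,c)$. We have $c\le q_r$ and, by Lemma \ref{lem:basic}, $r\le s+1$.
Proposition \ref{prop:polar} gives $\tau(D)\ge e^N-q_r^re^{N-r}$, against the
assumption.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
If $\cT_D$ is not slope-stable, the same argument gives
$\pol(D)\le(r/N)^re^N$ for some $1\le r\le\sigma+1$. The function
$r\mapsto r\log(r/N)$ is convex, so $(r/N)^r\le\kappa$.

For optimality, let $p=0$, fix $1\le r\le N-1$ and take $d$ large enough that
$c=q_r\ge2$. Note that $c\le d-2$. Consider:
\[
F=x_0^{d-c}(x_0^c+\cdots+x_r^c)+x_{r+1}^d+\cdots+x_N^d .
\]
The first $r+1$ partial derivatives are $x_0^{d-c-1}g_i$, where:
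\[
g_0=d\,x_0^c+(d-c)(x_1^c+\cdots+x_r^c),\qquad
g_i=c\,x_0x_i^{c-1}\quad(1\le i\le r).
\]
So $\sing(D)$ is supported on $\VV(x_0,x_{r+1},\ldots,x_N)$ and $s=r-1$. The
relations among the $g_i$ form a subsheaf of $\cT_D$ of rank $r$ and degree
$-c$. Hence $\cT_D$ is not slope-stable.

The map $(g_0:\cdots:g_r)$ from $\PP^r$ to itself has degree $c(c-1)^{r-1}$.
Indeed, general values of $g_2/g_1,\ldots,g_r/g_1$ leave $(c-1)^{r-1}$
choices for $(x_1:\cdots:x_r)$, and the value of $g_0/g_1$ then imposes an
equation of degree $c$ on $x_0/x_1$. Now, the degree of a self-map of affine
space given by forms of degree $e$ is $e$ times the degree of its
projectivization. The affine gradient map of $F$ is a product of such maps,
so:
\[
\pol(D)=c(c-1)^{r-1}e^{N-r}.
\]
As $d\to\infty$, the ratio $\pol(D)/e^N$ tends to $(r/N)^r$. It remains to
take $r=1$ and $r=\sigma+1$.
\end{proof}

\subsection{The Hilbert function}\label{sub:hilb}

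\begin{proof}[Proof of Theorem \ref{C}]
The assumption for $r=1$ gives $\rH^0(\cT_D)=0$. Suppose that $\cT_D$ has a
saturated destabilizing subsheaf $\cK$, of rank $r$ and degree $-c$. Then
$c\le q_r$ and $r\le s+1$.

The sheaf $\cK$ is reflexive, and it is a subbundle of $W\otimes\cO_{\PP^N}$
outside codimension two. The non-injective linear maps $\kk^r\to\kk^{r+1}$
have codimension two. So, for a general projection $W\to\kk^{r+1}$, the map
$\cK\to(r+1).\cO_{\PP^N}$ is again a subbundle outside codimension two. Its
cokernel there is $\cO_{\PP^N}(c)$. By reflexivity, $\cK$ is thus isomorphic
to the kernel of a tuple $(g_0,\ldots,g_r)$ of forms of degree $c$.

The $g_i$ are linearly independent because $\rH^0(\cK)=0$. Hence their
$\binom{r+1}2$ Koszul relations are linearly independent too. We get
$\rh^0(\cT_D(q_r))\ge\rh^0(\cK(c))\ge\binom{r+1}2$, a contradiction.
\end{proof}

\begin{Remark}\label{rmk:C}
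Equality cannot be allowed in Theorem \ref{C}, for any $s$. Take $p=0$, an
even $d\ge4$, $N=r(d-1)$ and:
\[
F=(x_0^2+\cdots+x_r^2)^{d/2}+x_{r+1}^d+\cdots+x_N^d .
\]
Then $s=r-1$, $q_r=1$, and $q_i=0$ for $i<r$. Comparing degrees in
$x_{r+1},\ldots,x_N$, one sees that $\rH^0(\cT_D)=0$ and that
$\rH^0(\cT_D(1))$ is spanned by the $\binom{r+1}2$ Koszul relations of
$x_0,\ldots,x_r$. These generate a subsheaf of slope $-1/r$, which is the
slope of $\cT_D$.
\end{Remark}

\section{Initial monomials}\label{sec:initial}

Fix a monomial order on $R$. Let $\ff$ be a tuple of non-zero forms of degree
$e$ and put $m_i=\ini(f_i)$. For a non-empty $I\subset\{0,\ldots,N\}$, set:
\[
c(I)=e-\deg\big(\gcd(m_i\mid i\in I)\big).
\]
When the $f_i$ are monomials, the results of this section are essentially due
to Brenner \cite[\S6]{Bre}, who used Klyachko's description of toric bundles;
see also \cite{Coa}. We give a direct argument, valid for arbitrary forms in
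any characteristic.

\begin{Lemma}\label{lem:partition}
If $\ff$ admits $(r,c)$, then $\{0,\ldots,N\}$ has a partition into non-empty
sets $I_1,\ldots,I_j$ such that:
\[
\sum_{k}(|I_k|-1)=r,\qquad\sum_kc(I_k)\le c .
\]
\end{Lemma}

\begin{proof}
Let $j=N+1-r$ and let $\omega$ be as in Lemma \ref{lem:basic}. Being
decomposable, $\omega$ is a volume form on a $j$-dimensional quotient $E$ of
$W\otimes\KK$. The relation $\ff\wedge\omega=0$ says that $\ff$ descends to a
linear form on $E$. Let $\epsilon_0,\ldots,\epsilon_N$ be the standard basis
of $W$ and let $v_i\in E$ be the image of $\epsilon_i/f_i$, so that
$\ff(v_i)=1$.

The map $\ini$ extends to a valuation of $\KK$ with values in the ordered
group of Laurent monomials. Its valuation ring is
$A=\{g\mid\ini(g)\le1\}\cup\{0\}$; call $\mathfrak m$ the maximal ideal. The
module $E_A=\sum_iAv_i$ is finitely generated and torsion-free, hence free of
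rank $j$. As $\ff(\mathfrak mE_A)\subset\mathfrak m$, the class $\bar v_i$ of
$v_i$ in $E_A/\mathfrak mE_A$ is non-zero for every $i$.

Choose a basis of $E_A/\mathfrak mE_A$ among the $\bar v_i$, and let $E_k$ be
the span of its first $k$ vectors. Define:
\[
I_k=\{i\mid\bar v_i\in E_k\setminus E_{k-1}\},\qquad 1\le k\le j .
\]
This is a partition into $j$ non-empty sets, which gives the first formula.

For any choice of $i_k\in I_k$, the vectors $v_{i_1},\ldots,v_{i_j}$ form a
basis of $E_A$ by Nakayama's lemma. So the Laurent monomial
$u=\ini(\omega(v_{i_1},\ldots,v_{i_j}))$, which has degree $c-je$, does not
depend on the choice. Moreover:
\[
u\,m_{i_1}\cdots m_{i_j}=\ini(\omega(\epsilon_{i_1},\ldots,\epsilon_{i_j}))\in R .
\]
Given a variable, we may choose each $i_k$ so as to minimize the exponent of
that variable in $m_{i_k}$. Therefore $u\prod_k\gcd(m_i\mid i\in I_k)$ has no
negative exponent. Its degree is $c-\sum_kc(I_k)$, and the lemma follows.
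\end{proof}

\begin{Definition}
Monomials $m_0,\ldots,m_N$ of degree $e$ are \emph{balanced} if they are
distinct and, for $1\le c<e$, every monomial of degree $e-c$ divides fewer
than $1+cN/e$ of them.
\end{Definition}

\begin{Corollary}\label{cor:balanced}
If $m_0,\ldots,m_N$ are balanced, then $\ff$ is stable.
\end{Corollary}

\begin{proof}
Suppose that $\ff$ admits $(r,c)$ with $c<e$, and take the partition of Lemma
\ref{lem:partition}. We have $|I_k|-1\le c(I_k)N/e$, with strict inequality
if $|I_k|\ge2$. The latter happens for some $k$, so $r<cN/e$ and $(r,c)$ is
not critical.
\end{proof}

\begin{Corollary}\label{cor:phi}
Let $a\ge1$. Assume that, for $0\le b\le e$, every monomial of degree $e-b$
divides $m_i$ for at most $1+\varphi_a(b)$ indices $i$. If $\ff$ admits
$(r,c)$, then $r\le\varphi_a(c)$. In case of equality, some monomial of
degree $e-c$ divides $1+\varphi_a(c)$ of the $m_i$.
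\end{Corollary}

\begin{proof}
Since $\varphi_a(b+b')=\varphi_a(b)+\varphi_a(b')+abb'$, Lemma
\ref{lem:partition} gives $r\le\sum_k\varphi_a(c(I_k))\le\varphi_a(c)$.
Equality forces $c(I_k)=c$ and $|I_k|=1+\varphi_a(c)$ for one value of $k$.
\end{proof}

\section{Symmetric determinants}\label{sec:sym}

In this section we prove Theorem \ref{D} in the range $N\le\varphi_1(e)$,
which for symmetric matrices is the whole range where $D$ is not a cone. We
assume $n\ge3$, and either $a=1$ and $p\ne2$, or $a=2$. Write
$(x,y,z)=(x_0,x_1,x_2)$ and $S=\kk[x,y,z]$.

\subsection{Restriction to a plane}

\begin{Lemma}\label{lem:plane}
Assume that $\nabla(F_M)$ admits $(r,c)$ for a general linear matrix $M$ of
type $a$. Then, for all $G\in S_n$ and $f_3,\ldots,f_N\in S_e$, the pair
$(r,c)$ is admitted by:
\[
(\partial_xG,\ \partial_yG,\ \partial_zG,\ f_3,\ldots,f_N).
\]
\end{Lemma}

\begin{proof}
Put $M_0=xA_0+yA_1+zA_2$ and define $\lambda:V_a\to S_e$ by
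$\lambda(B)=\tr(B\adj(M_0))$. By Lemma \ref{lem:basic}, the tuple
$\nabla(F_M)$ admits $(r,c)$ for every $M$, and it still does after setting
$x_3=\cdots=x_N=0$. This proves the statement when $G=\det(M_0)$ and
$f_i=\lambda(A_i)$. It suffices to see that these data are dense.

Suppose that $\lambda$ is surjective, which is an open condition on $M_0$.
Then the $f_i$ are arbitrary. Also, the differential of $M_0\mapsto\det(M_0)$
sends $(B_0,B_1,B_2)$ to $x\lambda(B_0)+y\lambda(B_1)+z\lambda(B_2)$, so it
is onto $S_n$ and the map is dominant. Thus we only need one symmetric $M_0$
whose cofactors span $S_e$.

Take $M_0$ tridiagonal, with pairwise non-proportional linear forms
$\ell_1,\ldots,\ell_n\in\kk[x,y]$ on the diagonal and $z$ in the adjacent
positions. Up to sign, its $(i,i+t)$ cofactor is congruent modulo $z^{t+1}$
to $z^tP_{i,t}$, where:
\[
P_{i,t}=\prod_{k<i}\ell_k\prod_{k>i+t}\ell_k,\qquad
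0\le t\le e,\quad 1\le i\le n-t .
\]
The form $\ell_i$ divides $P_{i',t}$ for $i'>i$, but it does not divide
$P_{i,t}$. So, for fixed $t$, these $n-t$ forms are independent and give a
basis of $\kk[x,y]_{e-t}$. Hence the cofactors span $S_e$.
\end{proof}

We will apply this lemma with the lexicographic order $x>y>z$ and the
following choice of $G$, listed with the initial monomials of its derivatives:
\begin{equation}\label{eq:G}
\begin{array}{lll}
G=x^n+y^n+z^n, & \quad x^e,\ y^e,\ z^e, & \quad\text{if }p\nmid n;\\[2pt]
G=x^ey+y^ez, & \quad x^{e-1}y,\ x^e,\ y^e, & \quad\text{if }p\mid n.
\end{array}
\end{equation}

\subsection{Balanced monomials in three variables}

For small $N$ we use the following combinatorial statement, which does not
involve the base field.

\begin{Lemma}[{\cite[Propositions 3.1 and 3.2]{CMM}}]\label{lem:CMM}
For $2\le N\le e+1$, there are $N+1$ balanced monomials in $S_e$ among which
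are $x^e$, $y^e$ and $z^e$.
\end{Lemma}

Larger balanced sets are also constructed in \cite{CMM}. To handle the case
$p\mid n$ we need to prescribe a fourth monomial, so we give a proof.

\begin{Lemma}\label{lem:sets}
Let $e\ge2$ and $e<N\le\varphi_1(e)$, with $(e,N)\ne(2,4)$. There are $N+1$
balanced monomials in $S_e$ among which are $x^e$, $y^e$, $z^e$ and
$x^{e-1}y$.
\end{Lemma}

\begin{proof}
Let $u$ be a monomial of degree $e-c$, with $1\le c<e$, and let $\nu$ be the
number of its multiples in the set to be chosen. We need $\nu-1<cN/e$.

\emph{The case $e<N<2e$.} Put $b=N-e$. Take all monomials in $x,y$, together
with $x^iz^{e-i}$ for $0\le i<b$. If $u$ is not a power of $x$, then
$\nu\le c+1$. If it is, then $\nu-1=c+\max\{0,b-e+c\}$. This is less than
$c+cb/e=cN/e$, because $b>0$ and $(e-b)(e-c)>0$.

\emph{The case $N=2e$, $e\ge3$.} Here we need $\nu\le2c$. From the $3e$
monomials not divisible by $xyz$, discard $x^{e-1}z$, $y^{e-1}x$ and
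$z^{e-1}y$. Among the remaining $3e-3$, the monomial $u$ has $2c$ multiples
if it is a pure power, and at most $c+1$ otherwise. If $e\ge4$, we keep
$2e+1$ of these monomials, including the four prescribed ones. If $e=3$, we
add $xyz$ and get:
\[
x^3,\quad x^2y,\quad y^3,\quad y^2z,\quad z^3,\quad z^2x,\quad xyz .
\]
A variable divides four of these, and a quadratic monomial divides two.

\emph{The case $N>2e$.} The number of monomials of degree $c$ that are not
divisible by a given monomial of degree $t$ is:
\[
H_t(c)=\sum_{i=0}^c\min\{i+1,t\}.
\]
For $t\ge1$, the ratio $(H_t(c)-1)/c$ is non-decreasing in $c$. Since
$H_2(e)=2e+1$ and $H_{e+1}(e)=\varphi_1(e)+1$, there is $t\ge2$ with
$H_t(e)<N+1\le H_{t+1}(e)$. Take any $N+1$ monomials not divisible by
$v=x^{t-1}yz$, including the four prescribed ones. If $uu'$ is one of them,
then $u'$ is not divisible by $v/\gcd(u,v)$, a monomial of degree at most
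$t$. Therefore:
\[
\nu-1\le H_t(c)-1\le\frac ce\,(H_t(e)-1)<\frac{cN}e .\qedhere
\]
\end{proof}

\subsection{Stability in the symmetric range}

\begin{Proposition}\label{prop:low}
Let $2\le N\le\varphi_1(e)$ and let $M$ be a general linear matrix of type
$a$. Then the partial derivatives of $F_M$ are coprime. If $p\nmid n$ or
$N\ge n$, the tuple $\nabla(F_M)$ is stable.
\end{Proposition}

\begin{proof}
The derivatives of either form $G$ in \eqref{eq:G} are coprime. So, by Lemma
\ref{lem:plane}, $\nabla(F_M)$ does not admit $(N,e-1)$.

Now assume $p\nmid n$ or $N\ge n$, and $(e,N)\ne(2,4)$. By Lemmas
\ref{lem:CMM} and \ref{lem:sets}, the three initial monomials in \eqref{eq:G}
extend to a balanced set of size $N+1$. Taking for $f_3,\ldots,f_N$ the other
members of this set, we get a stable tuple by Corollary \ref{cor:balanced}.
There are finitely many critical pairs, so $\nabla(F_M)$ is stable by Lemma
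\ref{lem:plane}.

For $(e,N)=(2,4)$ one example suffices, since stability of tuples is an open
condition. Consider the matrices:
\[
\begin{pmatrix}x_0&x_3&0\\x_3&x_1&x_4\\0&x_4&x_2\end{pmatrix}
\quad\text{if }p\ne2,\qquad\qquad
\begin{pmatrix}x_0&x_3&0\\0&x_1&x_4\\x_3+x_4&0&x_2\end{pmatrix}
\quad\text{if }p=2 .
\]
Their determinants are $x_0x_1x_2-x_0x_4^2-x_2x_3^2$ and
$x_0x_1x_2+x_3x_4(x_3+x_4)$. For the lexicographic order $x_4>\cdots>x_0$,
the initial monomials of the derivatives are, respectively:
\[
x_4^2,\ x_0x_2,\ x_3^2,\ x_2x_3,\ x_0x_4
\qquad\text{and}\qquad
x_1x_2,\ x_0x_2,\ x_0x_1,\ x_4^2,\ x_3^2 .
\]
In each list a variable divides at most two monomials, so both lists are
balanced.
\end{proof}

\section{Determinants and Pfaffians}\label{sec:det}

In this section the characteristic is arbitrary. We first study matrices whose
entries are either independent variables or zero. From these we deduce Theorem
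\ref{E} and, using \S\ref{sec:sym}, Theorem \ref{D}.

\subsection{Perfect matchings}

For $a\in\{2,4\}$, the coordinates of $V_a$ are the edges of a graph $K(a)$
on $2n$ vertices, namely the complete bipartite graph $K(2)=K_{n,n}$ and the
complete graph $K(4)=K_{2n}$. The monomials of the determinant, or of the
Pfaffian, are the perfect matchings of $K(a)$.

Let $\Delta$ be a spanning subgraph of $K(a)$ with $N+1$ edges, which we
identify with the variables of $R$. A \emph{matching form} on $\Delta$ is a
linear combination of perfect matchings of $\Delta$ in which every variable
occurs. Let $F_\Delta$ be the determinant, or Pfaffian, with the coordinates
outside $\Delta$ set to zero. This is a matching form as soon as every edge
of $\Delta$ lies in a perfect matching of $\Delta$.

\begin{Proposition}\label{prop:matchings}
Let $F$ be a matching form on $\Delta\subset K(a)$.
\begin{enumerate}[label=\roman*)]
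\item\label{m1} If $\nabla(F)$ admits $(r,c)$, then $r\le\varphi_a(c)$.
\item\label{m2} If $\nabla(F)$ admits $(\varphi_a(e-1),e-1)$, then
$K(a)\setminus\Delta$ does not contain three pairwise disjoint edges.
\item\label{m3} If $K(a)\setminus\Delta$ has fewer than $ae/2$ edges, then
$\nabla(F)$ is stable.
\end{enumerate}
In particular, the permanent and the hafnian have slope-stable logarithmic
tangent sheaves.
\end{Proposition}

\begin{proof}
Fix any monomial order. The monomial $m_i=\ini(\partial F/\partial x_i)$ is a
matching which covers all vertices except the ends of the edge $x_i$. Let $u$
be a monomial of degree $e-b$ dividing some $m_i$. It is a matching, and it
leaves a set $Y$ of $2b+2$ vertices uncovered. Whenever $u$ divides $m_i$,
both ends of $x_i$ lie in $Y$. The number of edges of $K(a)$ inside $Y$ is
$(b+1)^2$ for $a=2$ and $\binom{2b+2}2$ for $a=4$, that is, $1+\varphi_a(b)$.
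So Corollary \ref{cor:phi} applies and gives \ref{m1}.

In the situation of \ref{m2}, the same corollary provides a set $Y$ of $2n-2$
vertices on which $\Delta$ and $K(a)$ agree. Every missing edge then contains
one of the two other vertices, so no three of them are pairwise disjoint.

The assumption of \ref{m3} reads $N>\varphi_a(e)-ae/2=e(1+ae/2)$. If
$\nabla(F)$ admits $(r,c)$ with $c<e$, then \ref{m1} gives $c\ge1$ and
$r/c\le1+a(c+1)/2\le1+ae/2<N/e$. So $(r,c)$ is not critical.
\end{proof}

\subsection{Proof of Theorem \ref{E}}

Let $a\in\{2,4\}$ and $0\le m\le a(n-2)/2$. Consider the subspaces
$L\subset V_a$ of codimension $m$ on which the determinant, or Pfaffian,
restricts to a form whose gradient is not stable. By Lemma \ref{lem:basic},
they form a closed subset of the Grassmannian. This subset is invariant under
the diagonal torus of $\GL_n\times\GL_n$, respectively of $\GL_{2n}$.

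Suppose that it is not empty. Then it contains a fixed point $L$, by Borel's
theorem. The weights of the torus on $V_a$ are distinct, so $L$ is a
coordinate subspace. It corresponds to a graph $\Delta$ obtained by removing
$m$ edges from $K(a)$.

Deleting the ends of an edge of $\Delta$ from $K(a)$ leaves $K_{n-1,n-1}$ or
$K_{2n-2}$. These graphs are disjoint unions of $n-1$, respectively $2n-3$,
perfect matchings. This number exceeds $m$, so one of these matchings is
contained in $\Delta$. Hence $F_\Delta$ is a matching form. Since $m<ae/2$,
its gradient is stable by Proposition \ref{prop:matchings}, a contradiction.

To see that the bounds are sharp, let $x_{i,j}$ be the entries of the generic
matrix. On the subspace $x_{1,2}=\cdots=x_{1,n}=0$, of codimension $n-1$, the
determinant does not involve $x_{2,1}$. On the subspace
$x_{1,4}=\cdots=x_{1,2n}=0$, of codimension $2n-3$, the Pfaffian does not
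involve $x_{2,3}$. In both cases $\cT_D$ has a trivial direct summand. \qed

\subsection{Proof of Theorem \ref{D}}

If $N\ge\dim(V_a)$, the matrices $A_i$ are linearly dependent. Then $F_M$
misses a variable in suitable coordinates and $\cT_D$ has a trivial direct
summand. So we assume $N\le\varphi_a(e)$.

Up to sign, $\det(M)$ is the Pfaffian of
$\left(\begin{smallmatrix}0&M\\-{}^{t}M&0\end{smallmatrix}\right)$. Therefore,
by Lemma \ref{lem:basic}, a pair which is not admitted by the general gradient
of type $2$ is not admitted by the general gradient of type $4$. In
particular, Proposition \ref{prop:low} holds for $a=4$ as well.

If $p\mid n$ and $N<n$, the partial derivatives are coprime by that
proposition, so $\cT_D$ has slope $-e/N\le-1$. The Euler relation gives a
subsheaf $\cO_{\PP^N}(-1)\subset\cT_D$, hence $\cT_D$ is not slope-stable. In
all other cases with $N\le\varphi_1(e)$, the proposition gives stability. It
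remains to treat the range:
\[
a\in\{2,4\},\qquad\varphi_{a/2}(e)<N\le\varphi_a(e).
\]
Suppose that the general gradient is not stable. Then some critical pair
$(r,c)$ is admitted by $\nabla(F_M)$ for \emph{every} $M$ of type $a$. We
bound $r$ by specializing $M$ in two different ways.

\subsubsection*{First specialization}
We choose a graph $\Delta\subset K(a)$ with $N+1$ edges such that $F_\Delta$
is a matching form.

For $a=2$, take any $\Delta$ containing the Hamiltonian cycle formed by the
entries $(i,i)$ and $(i,i+1)$, with indices modulo $n$. This is possible as
$N+1>\binom{n+1}2\ge2n$. Deleting the ends of any edge of $K(2)$ from the
cycle leaves paths with an even number of vertices, so every edge of $\Delta$
lies in a perfect matching.

For $a=4$, take any $\Delta$ containing the wheel formed by the cycle
$1,2,\ldots,2n-1$ and by all edges through the vertex $2n$. This is possible
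as $N+1\ge n^2+1\ge4n-2$. After deleting any two vertices, the wheel still has
a perfect matching. Indeed, if the hub is deleted, we are left with a path
with an even number of vertices. Otherwise exactly one of the remaining paths
of the cycle has an odd number of vertices, and we match one of its ends with
the hub.

In both cases Proposition \ref{prop:matchings} yields:
\begin{equation}\label{eq:first}
r\le\varphi_a(c).
\end{equation}
In particular $c\ge1$.

\subsubsection*{Second specialization}
Put $N'=\varphi_{a/2}(e)$. We look for a tuple admitting $(r,c)$ whose first
$N'+1$ entries satisfy the assumption of Corollary \ref{cor:phi}, with $a/2$
in place of $a$.

For $a=2$, use Lemma \ref{lem:plane} with $G$ as in \eqref{eq:G}. Choose
$f_3,\ldots,f_{N'}$ so that the first $N'+1$ initial monomials are all the
monomials of $S_e$. A monomial of degree $e-b$ divides at most
$\binom{b+2}2=1+\varphi_1(b)$ of them. For $a=4$, take $M$ such that $F_M$ is
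the generic determinant in the first $n^2$ variables. The required count was
made in the proof of Proposition \ref{prop:matchings}.

Now omit the last $N-N'$ entries. By Lemma \ref{lem:basic} and Corollary
\ref{cor:phi} we get $r-(N-N')\le\varphi_{a/2}(c)$, that is:
\begin{equation}\label{eq:second}
N-r\ge\varphi_{a/2}(e)-\varphi_{a/2}(c)=(e-c)\Big(1+\frac a4(e+c+1)\Big).
\end{equation}

\subsubsection*{Conclusion}
Since $(r,c)$ is critical, \eqref{eq:second} and \eqref{eq:first} give:
\[
1+\frac a4(e+c+1)\ \le\ \frac{N-r}{e-c}\ \le\ \frac Ne\ \le\ \frac rc\ \le\
1+\frac a4(2c+2).
\]
As $c<e$, this forces $c=e-1$ and equality throughout. So $r=\varphi_a(e-1)$
and $N=\varphi_a(e)-ae/2$, which means that $\Delta$ misses exactly $ae/2$
edges. By Proposition \ref{prop:matchings}, we reach a contradiction if three
of these can be taken pairwise disjoint.

This is possible for $n\ge4$. If $a=2$, we remove $n-1$ of the entries
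$(i,i+2)$. If $a=4$, we remove $2n-2$ edges outside the wheel, among which
$\{1,4\}$, $\{2,5\}$ and $\{3,6\}$.

For $n=3$ and $a=4$, we replace the wheel by the complement in $K_6$ of the
hexagon $1,2,\ldots,6$. This graph also has a perfect matching after deleting
any two vertices. Indeed, up to rotation the deleted pair is $12$, $13$ or
$14$, and we may use $\{35,46\}$, $\{25,46\}$ or $\{25,36\}$, respectively.
We then obtain $\Delta$ by removing from $K_6$ the four edges $12$, $34$,
$56$ and $23$.

The last case is $n=3$, $a=2$, where $N=6$. Take the tridiagonal determinant:
\[
F=x_{1,1}x_{2,2}x_{3,3}-x_{1,1}x_{2,3}x_{3,2}-x_{3,3}x_{1,2}x_{2,1},
\]
and a lexicographic order in which the off-diagonal variables come first. The
initial monomials of the derivatives are:
\[
x_{2,3}x_{3,2},\quad x_{1,1}x_{3,3},\quad x_{1,2}x_{2,1},\quad
x_{1,1}x_{2,3},\quad x_{1,1}x_{3,2},\quad x_{3,3}x_{1,2},\quad x_{3,3}x_{2,1}.
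\]
No variable divides more than three of them, so they are balanced. Hence
$\nabla(F)$ admits no critical pair, again a contradiction. \qed

\end{document}
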